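\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title{A short proof that surfaces flattened onto\\ spherical billiards are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kourganoff showed that a surface in $\Sp^3$, flattened onto a suitable spherical billiard, has an Anosov geodesic flow. We give a short proof of this theorem, based on a pointwise comparison between the Gauss curvature and the gradient of the vertical component of the normal. The proof needs no symmetry of the surface, and only requires $H+2A<\pi$, where $H$ is the horizon and $A$ is the largest radius of an obstacle. We recover the existence in $\Sp^3$ of Anosov surfaces of every genus at least $11$.
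\end{abstract}

\section{Introduction}

\subsection{Embedded Anosov surfaces}

A closed surface in $\R^3$ cannot be negatively curved everywhere, yet Donnay and Pugh~\cite{DP03} found such surfaces whose geodesic flow is Anosov. Donnay and Visscher gave a second construction~\cite{DV18}, and recently an explicit example, of genus about $1.7\times 10^{10}$~\cite{DV26}. In the round sphere $\Sp^3$, far fewer handles are needed:

\begin{thm}[Kourganoff~\cite{Kou16b}] \label{thmGenus}
For each integer $k\geq 11$, the round sphere $\Sp^3$ contains a closed embedded surface of genus $k$ whose induced metric has an Anosov geodesic flow.
\end{thm}

\subsection{Billiards and flattening}

These examples come from billiards. Let $\Delta_1,\dots,\Delta_\ell$ be open disks in $\Sp^2$ with disjoint closures, centers $c_i$ and radii $r_i<\pi/2$. The table $D=\Sp^2\setminus\bigcup_i\Delta_i$ is called a \emph{spherical billiard with circular obstacles}. Its \emph{horizon} $H$ is the supremum of the lengths of the great circle arcs lying in $D$. We write
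\[ A=\max_i r_i, \qquad \kappa=\cot A, \]
so that $\kappa$ is the smallest geodesic curvature of an obstacle.

The idea of viewing a billiard as a very thin surface goes back to Birkhoff~\cite{Bir27} and Arnold~\cite{Arn63}. Kourganoff proved that the thin surface is Anosov for flat dispersing tables with finite horizon~\cite{Kou16a}, and then for certain spherical tables~\cite{Kou16b}. His proof in the spherical case follows each geodesic through the tubes which lie over the boundary of $D$. It uses the Clairaut integral of these tubes, separates grazing from non-grazing passages, and estimates the Riccati equation along each kind in order to apply a cone criterion~\cite{Kou18}.

\subsection{The role of the normal vector}

We follow a single quantity instead: the vertical component $\psi$ of the unit normal. On a thin surface, $\abs\psi$ is close to $1$ except near the boundary of the table. Up to small errors, the Gauss curvature satisfies
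\[ 1-K\geq\kappa\norm{d\psi}. \]
If $\abs\psi$ drops from $1$ to $0$ and comes back along a geodesic, this gives $\int(1-K)\,dt\geq2\kappa$, whatever the angle of incidence. If $\abs\psi$ stays away from $0$, two integrations by parts show that the geodesic is almost a great circle, which cannot last longer than $H$. So $\int(1-K)\,dt$ is at least about $2\kappa$ on every segment longer than $H$, and this is enough to conclude.

Several ingredients are borrowed. The vertical component of the normal is used in~\cite{Kou16a} to measure proximity to the walls, and it is observed there that flattening preserves the sign of normal curvatures. The link between the curvature of a surface and that of its apparent contour is Koenderink's~\cite{Koe84}. The identities for the index form in Section~\ref{sectCriterion} are classical, and the icosahedral table of Section~\ref{sectGenus} is the one in~\cite{Kou16b}. The only dynamical result that we use without proof is Eberlein's criterion (Theorem~\ref{thmEberlein}).

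\section{Main results}

We view $\R^3$ as a subset of the unit sphere $\Sp^3\subset\R^3\times\R$ through the stereographic map
\begin{equation} \label{eqStereo}
q\longmapsto\frac{(2q,\abs q^2-1)}{\abs q^2+1},
\end{equation}
which sends $\Sp^2$ to the equator. For $q\neq0$, let $x(q)=q/\abs q$ be the radial projection to $\Sp^2$, and let $\rho$ be the radial unit vector at $q$. The \emph{flattening map} is $f_\epsilon(q)=\epsilon q+(1-\epsilon)x(q)$. All surfaces are smooth, and embedded surfaces carry the metric induced by $\Sp^3$.

\begin{thm} \label{thmAnosov}
Let $D$ be a spherical billiard with circular obstacles such that $H+2A<\pi$. Let $\Sigma\subset\R^3\setminus\{0\}$ be a closed embedded surface with $x(\Sigma)\subseteq D$, and put $\Gamma=\Sigma\cap x^{-1}(\partial D)$. Suppose that:
\begin{enumerate}
\item $\rho$ is not tangent to $\Sigma$ at any point of $\Sigma\setminus\Gamma$;
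\item the second fundamental form of $\Sigma$ satisfies $\II(\rho,\rho)\neq0$ at every point of $\Gamma$.
\end{enumerate}
Then $\Sigma_\epsilon=f_\epsilon(\Sigma)$ has an Anosov geodesic flow for all sufficiently small $\epsilon>0$.
\end{thm}

(The vector $\rho$ is automatically tangent to $\Sigma$ along $\Gamma$: see Section~\ref{sectFold}.)

This contains the main theorem of~\cite[Theorem~2.2]{Kou16b}. That theorem makes assumptions~1 and~2, adds a symmetry assumption near each obstacle, and requires $H<\pi/2$ and $\tan H<2\cot A$. Since $2\tan(H/2)\leq\tan H$ for $H<\pi/2$, these inequalities give $\tan(H/2)<\cot A$, that is, $H+2A<\pi$.

Theorem~\ref{thmAnosov} will be deduced from the following estimate.

\begin{prop} \label{propIntegral}
Let $\Sigma$ be as above, $L>H$ and $M<2\kappa$. For all sufficiently small $\epsilon$, every unit speed geodesic $\gamma:[0,L]\to\Sigma_\epsilon$ satisfies
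\[ \int_0^L\bigl(1-K(\gamma(t))\bigr)\,dt>M. \]
\end{prop}

\paragraph{Structure of the paper.} Section~\ref{sectCriterion} turns an integral bound of this kind into the Anosov property. Section~\ref{sectCurvature} contains the pointwise estimates on $\Sigma_\epsilon$. They are integrated along geodesics in Section~\ref{sectEnd}, which proves Proposition~\ref{propIntegral} and Theorem~\ref{thmAnosov}. Theorem~\ref{thmGenus} is derived in Section~\ref{sectGenus}.

\section{The index form} \label{sectCriterion}

Along a unit speed geodesic of a surface, orthogonal Jacobi fields are the solutions of $j''+Kj=0$.

\begin{thm}[Eberlein {\cite[Theorem~3.2]{Ebe73}}] \label{thmEberlein}
A closed surface without conjugate points has an Anosov geodesic flow if and only if no nonzero orthogonal Jacobi field is bounded on $\R$.
\end{thm}

\begin{lemma} \label{lemmaCriterion}
Let $\omega,L>0$ with $\omega L<\pi$, and put $M=2\omega\tan(\omega L/2)$. Suppose that a closed surface satisfies $K<\omega^2$ everywhere, and $\int_0^L(\omega^2-K)\,dt>M$ along every unit speed geodesic. Then its geodesic flow is Anosov.
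\end{lemma}

\begin{proof}
By compactness, there is $\delta>0$ such that $V=\omega^2-\delta-K$ is positive and still has integral greater than $M$ on every geodesic segment of length $L$. Fix a geodesic. We claim that every compactly supported Lipschitz function $f$ on $\R$ satisfies
\begin{equation} \label{eqIndex}
I(f):=\int(f'^2-Kf^2)\,dt\geq\delta\int f^2\,dt.
\end{equation}
Let $\tau:\R\to\R$ be the inverse of $t\mapsto\int_0^tV$. Each interval $[a,b]=[\tau(s),\tau(s+M)]$ has length at most $L$. On it, the function $u(t)=-\omega\tan\bigl(\omega(t-\frac{a+b}2)\bigr)$ satisfies $u'=-\omega^2-u^2$ and $\abs u\leq M/2$. Hence
\[ \int_a^b(f'^2-\omega^2f^2)\,dt=\int_a^b(f'-uf)^2\,dt+\bigl[uf^2\bigr]_a^b\geq-\frac M2\bigl(f(a)^2+f(b)^2\bigr). \]
Sum over the intervals corresponding to $s+kM$, $k\in\mathbb Z$, and then average over $s\in[0,M]$:
\[ \int(f'^2-\omega^2f^2)\,dt\geq-\int f(\tau(s))^2\,ds=-\int Vf^2\,dt. \]
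This is~\eqref{eqIndex}.

Now let $j''+Kj=0$. If $j$ vanishes at $a<b$, then $I(j\mathbf 1_{[a,b]})=0$, so $j=0$. Thus there are no conjugate points. If $j$ is bounded, take $\chi(t)=\max(0,1-\abs t/T)$. Integration by parts gives
\[ \delta\int\chi^2j^2\leq I(\chi j)=\int\chi'^2j^2\leq\frac2T\sup j^2, \]
and letting $T\to\infty$ shows that $j=0$. Theorem~\ref{thmEberlein} applies.
\end{proof}

\section{Curvature of the flattened surface} \label{sectCurvature}

Treating the components separately, we may assume that $\Sigma$ is connected. We identify $\Sigma_\epsilon$ with $\Sigma$ by means of $f_\epsilon$. Single bars denote the Euclidean norm.

\subsection{The two fundamental forms}

Put $w=\abs q-1$ for $q\in\Sigma$, so that $f_\epsilon(q)=(1+\epsilon w)x$. By~\eqref{eqStereo}, the surface $\Sigma_\epsilon\subset\Sp^3$ is parametrized by $Y/\abs Y$, where
\[ Y=(x,\epsilon h), \qquad h=\frac{w(2+\epsilon w)}{2(1+\epsilon w)}. \]
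The function $h$ is smooth on $\Sigma\times[0,1]$, \emph{including at $\epsilon=0$}. Since $\partial h/\partial w>0$, the map $P=(x,h):\Sigma\to\Sp^2\times\R$ is an embedding for each $\epsilon\in[0,1]$. Choose a nonzero vector $n=(m,\mu)\in\R^3\times\R$, smooth on $\Sigma\times[0,1]$, which is orthogonal to $P$ and to the image of $dP$. For $\epsilon=1$ it is normal to $\Sigma$ in $\Sp^3$, and we make it point into the bounded component of $\R^3\setminus\Sigma$. The symmetric form
\[ B=\scal{n}{D^2P}=-\scal{dm}{dx}-d\mu\,dh \]
is also smooth on $\Sigma\times[0,1]$.

For $\epsilon>0$, the vector $(\epsilon m,\mu)$ is orthogonal to $Y$ and $dY$. The unit normal of $\Sigma_\epsilon$ is therefore
\[ N=(\nu m,\psi), \qquad \nu=\frac{\epsilon}{\sqrt{\epsilon^2\abs m^2+\mu^2}}, \qquad \psi=\frac{\mu}{\sqrt{\epsilon^2\abs m^2+\mu^2}}, \]
and its fundamental forms are
\begin{equation} \label{eqForms}
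g_\epsilon=\frac{\abs{dx}^2}{\abs Y^2}+\frac{\epsilon^2\,dh^2}{\abs Y^4}, \qquad \II=\frac{\scal N{D^2Y}}{\abs Y}=\frac{\nu}{\abs Y}\,B.
\end{equation}
The formula for $g_\epsilon$ extends smoothly to $g_0=\abs{dx}^2$. We write $\norm\cdot$ for the norm of covectors with respect to $g_\epsilon$.

\subsection{The fold} \label{sectFold}

Outside $\Gamma$, the map $dx$ is an isomorphism by assumption~1, so $\mu\neq0$.

At a point of $\Gamma$, the image of $dx$ is tangent to $\partial D$, because $x(\Sigma)\subseteq D$. Hence $dx$ has rank one, and its kernel is spanned by $\rho$. It follows that $\mu=0$ and that $m$ is normal to $\partial D$ in $\Sp^2$. The open cone over an obstacle is connected, unbounded and disjoint from $\Sigma$, so it lies in the unbounded component of $\R^3\setminus\Sigma$. Thus $m$ points into $D$ for $\epsilon=1$, and by continuity for all $\epsilon$. After multiplying $n$ by a positive function, we may assume that $\abs m=1$ near $\Gamma\times[0,1]$.

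Let $\sigma$ be a curve in $\Sigma$ with $\sigma(0)\in\Gamma$ and $\sigma'(0)=\rho$. Then $B(\rho,\rho)=\scal m{(x\circ\sigma)''(0)}$, which does not depend on $\epsilon$. This number is nonnegative, because $x\circ\sigma$ stays in $D$ and has zero velocity at time $0$. It is nonzero by assumption~2. Therefore
\begin{equation} \label{eqRho}
B(\rho,\rho)=-d\mu(\rho)\,dh(\rho)>0 \quad\text{on }\Gamma.
\end{equation}
In particular, $\Gamma=\{\mu=0\}$ is a smooth curve transverse to $\rho$. Along it, $m$ is the unit normal of a circle of radius $r_i$. So a nonzero vector $T$ tangent to $\Gamma$ satisfies
\begin{equation} \label{eqT}
dm(T)=\cot(r_i)\,dx(T)\neq0, \qquad B(T,T)=-\cot(r_i)\abs{dx(T)}^2<0.
\end{equation}

\subsection{Pointwise estimates}

\begin{lemma} \label{lemmaPointwise}
Let $0<\kappa'<\kappa$. There is a constant $C$ such that, for all sufficiently small $\epsilon>0$, the following inequalities hold everywhere on $\Sigma_\epsilon$:
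\begin{enumerate}
\item[(a)] $\II\geq-C\nu\,g_\epsilon$;
\item[(b)] $1-K\geq\kappa'\norm{d\psi}-C\epsilon$;
\item[(c)] $\nu^3\leq C\epsilon\,(1+\norm{d\psi})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eqRho}, $B$ is positive on every nonzero vector of $\ker dx$. By compactness, $B\geq-C\abs{dx}^2$ on $\Sigma\times[0,1]$ for some $C$, and~(a) follows from~\eqref{eqForms}.

By~\eqref{eqRho}, \eqref{eqT} and continuity at $\Gamma\times\{0\}$, there is a compact neighborhood $U$ of $\Gamma$ on which, for all small $\epsilon\geq0$,
\[ \abs m=1, \qquad d\mu\neq0, \qquad B\text{ is indefinite}, \qquad \abs{dm(T)}^2\geq\kappa'^2g_\epsilon(T,T)\ \text{ for }T\in\ker d\mu. \]

\emph{Outside $U$}, $\abs\mu$ is bounded below and $g_\epsilon$ is uniformly nondegenerate. So $\nu$, $\II$ and $d\psi$ are $O(\epsilon)$. The Gauss equation $K=1+\det\II/\det g_\epsilon$ gives $K=1+O(\epsilon^2)$, and~(b) and~(c) follow.

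\emph{On $U$}, we can write $\nu=\cos\alpha$ and $\psi=\sin\alpha$, where $\tan\alpha=\mu/\epsilon$. Then
\[ dN=(\cos\alpha\,dm,\,0)+E\,d\alpha, \qquad E=(-\sin\alpha\,m,\,\cos\alpha), \]
and the unit vector $E$ is orthogonal to the first term because $\abs m=1$. Take a $g_\epsilon$-orthonormal basis $(T,T')$ with $d\mu(T)=0$, so that $d\alpha(T)=0$. Since $B$ is indefinite, $K<1$. By the Gauss equation, $1-K$ is then the area of the parallelogram spanned by $dN(T)$ and $dN(T')$. Its base $dN(T)$ has length $\cos\alpha\abs{dm(T)}$ and is orthogonal to $E$, so its height is at least $\abs{\scal{dN(T')}E}=\abs{d\alpha(T')}$. Thus
\[ 1-K\geq\abs{dm(T)}\,\cos\alpha\,\abs{d\alpha(T')}\geq\kappa'\norm{d\psi}, \]
which proves~(b). Finally, differentiating $\psi=\mu/\sqrt{\epsilon^2+\mu^2}$ gives $\epsilon\,d\psi=\nu^3\,d\mu$. The metrics $g_\epsilon$ are uniformly bounded above, so $\norm{d\mu}$ is uniformly bounded below on $U$. This proves~(c).
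\end{proof}

\section{End of the proof of Theorem~\ref{thmAnosov}} \label{sectEnd}

\begin{proof}[Proof of Proposition~\ref{propIntegral}]
Suppose that, for a sequence $\epsilon\to0$, there are unit speed geodesics $\gamma=\gamma_\epsilon:[0,L]\to\Sigma_\epsilon$ with $\int_0^L(1-K)\,dt\leq M$. All functions below are evaluated along $\gamma$. Choose $\kappa'\in(0,\kappa)$ and $c>0$ with $M/\kappa'<2-3c$. By Lemma~\ref{lemmaPointwise}(b) and~(c), for small $\epsilon$,
\begin{equation} \label{eqBudget}
\int_0^L\norm{d\psi}\,dt\leq2-3c, \qquad\text{and hence}\qquad \int_0^L\nu\,dt\longrightarrow0.
\end{equation}

\paragraph{The normal stays away from the horizontal.} We have $1-\psi^2=\nu^2\abs m^2$. So, along a subsequence, $\abs\psi\to1$ almost everywhere on $[0,L]$. Pick two times $a<b$ at which this convergence holds, with $b-a>H$. For every $t\in[a,b]$,
\[ \abs{\psi(a)}+\abs{\psi(b)}-2\abs{\psi(t)}\leq\int_a^b\abs{\psi'}\leq2-3c. \]
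Therefore, for small $\epsilon$, we have $\abs\psi\geq c$ on $[a,b]$. In particular $\psi$ has constant sign there.

\paragraph{The geodesic is almost a great circle.} As a curve in $\R^4$, $\gamma$ satisfies
\begin{equation} \label{eqGeodesic}
\gamma''+\gamma=\lambda N, \qquad \lambda=\II(\gamma',\gamma').
\end{equation}
Its last coordinate $z=\epsilon h/\abs Y$ is $O(\epsilon)$ and satisfies $z''+z=\lambda\psi$. Moreover $\lambda+C\nu\geq0$, by Lemma~\ref{lemmaPointwise}(a). Fix a smooth function $\chi\geq0$, compactly supported in $(a,b)$, and equal to $1$ on an interval $[a',b']$ of length greater than $H$. Integrating by parts twice and using~\eqref{eqBudget}, we get
\[ c\int\chi\,(\lambda+C\nu)\leq\abs{\int\chi\,(\lambda+C\nu)\,\psi}\leq\abs{\int(\chi''+\chi)\,z}+C\int\chi\,\nu\longrightarrow0. \]
Since $\abs\lambda\leq(\lambda+C\nu)+C\nu$, it follows that $\int_{a'}^{b'}\abs\lambda\to0$. By~\eqref{eqGeodesic} and variation of constants,
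\[ \abs{\gamma(t)-\gamma(a')\cos(t-a')-\gamma'(a')\sin(t-a')}\leq\int_{a'}^{b'}\abs\lambda\longrightarrow0 \qquad\text{for }t\in[a',b']. \]
So a subsequence of the geodesics converges on $[a',b']$ to a unit speed great circle arc. This arc lies in $D\times\{0\}$, because $\gamma=(x,\epsilon h)/\abs Y$ with $x\in D$. Its length exceeds $H$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAnosov}]
The assumption $H+2A<\pi$ means that $H<\pi$ and $\tan(H/2)<\kappa$. We can therefore choose $L>H$ and $\omega>1$ such that $\omega L<\pi$ and $M=2\omega\tan(\omega L/2)<2\kappa$. For small $\epsilon$, Lemma~\ref{lemmaPointwise}(b) gives $K\leq1+C\epsilon<\omega^2$, and Proposition~\ref{propIntegral} gives $\int_0^L(\omega^2-K)\,dt>M$ along every unit speed geodesic. We conclude by Lemma~\ref{lemmaCriterion}.
\end{proof}

\section{Surfaces of genus at least 11} \label{sectGenus}

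Project a regular icosahedron radially onto $\Sp^2$. Its edges have length $2R_0=\arctan2<\pi/2$. For $R\leq R_0$, let $D_R$ be the complement of the $12$ open disks of radius $R$ centered at the vertices, and let $H_R$ be its horizon.

\begin{lemma} \label{lemmaHorizon}
If $R<R_0$ is close enough to $R_0$, then $H_R+2R<\pi$.
\end{lemma}

\begin{proof}
Consider a great circle arc in $D_{R_0}$. It can meet the edges only at their midpoints. If its interior contains no midpoint, it lies in one face, and a face has diameter $2R_0$. Otherwise, it is tangent at a midpoint to the two disks which touch there, so it follows the altitudes of the two adjacent faces. Each altitude has length at most $2R_0$, of which the last $R_0$ lies in a disk. In both cases the arc has length at most $2R_0$.

The compact sets $D_R$ decrease to $D_{R_0}$ as $R$ increases to $R_0$. Taking limits of arcs, we obtain $\limsup_{R\to R_0}(H_R+2R)\leq4R_0<\pi$.
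\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGenus}]
Start with a table given by Lemma~\ref{lemmaHorizon} and add $k-11$ small obstacles. This increases neither $H$ nor $A$, and gives a table $D$ with $\ell=k+1$ obstacles and $H+2A<\pi$. For $y\in\Sp^2$, put
\[ G(y)=2^{-\ell-1}\prod_{i=1}^\ell\bigl(\cos r_i-\scal y{c_i}\bigr). \]
Then $G<1$, $D=\{G\geq0\}$, and $0$ is a regular value of $G$. Hence
\[ \Sigma=\bigl\{q\in\R^3\setminus\{0\} : (\abs q-1)^2=G(q/\abs q)\bigr\} \]
is a smooth closed surface. It is the double of $D$, so its genus is $\ell-1=k$. Along a radial line, the defining function $(\abs q-1)^2-G$ has first derivative $2(\abs q-1)$, which is nonzero on $\Sigma\setminus\Gamma$, and second derivative $2$. Radial lines are geodesics of $\Sp^3$, up to parametrization, so assumptions~1 and~2 hold. Theorem~\ref{thmAnosov} shows that $\Sigma_\epsilon$ is Anosov for small $\epsilon$.
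\end{proof}

\begin{remark}
The bound $\pi$ in Theorem~\ref{thmAnosov} cannot be replaced by a larger number, as the octahedral table of~\cite[Example~1.4]{Kou16b} shows. There $R_0=\pi/4$, and the proof of Lemma~\ref{lemmaHorizon} gives $\limsup(H_R+2R)\leq\pi$. For $R<R_0$, take $G$ constant on $D_R$ outside thin collars of the obstacles, and rotationally symmetric in each collar. A band of meridians joining two antipodal obstacles then lifts to a band of closed geodesics of $\Sigma_\epsilon$, so the flow is not Anosov.
\end{remark}

\begin{thebibliography}{Kou16b}

\bibitem[Arn63]{Arn63} V.~I. Arnold, Small denominators and problems of stability of motion in classical and celestial mechanics, \emph{Russian Math. Surveys} 18 (1963), no.~6, 85--191.

\bibitem[Bir27]{Bir27} G.~D. Birkhoff, \emph{Dynamical systems}, Amer. Math. Soc. Colloq. Publ. 9, 1927.

\bibitem[DP03]{DP03} V.~Donnay and C.~Pugh, Anosov geodesic flows for embedded surfaces, \emph{Ast\'erisque} 287 (2003), 61--69.

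\bibitem[DV18]{DV18} V.~Donnay and D.~Visscher, A new proof of the existence of embedded surfaces with Anosov geodesic flow, \emph{Regul. Chaotic Dyn.} 23 (2018), 685--694.

\bibitem[DV26]{DV26} V.~Donnay and D.~Visscher, Construction and upper bound on the minimum genus of an embedded surface with Anosov geodesic flow, arXiv:2607.08439.

\bibitem[Ebe73]{Ebe73} P.~Eberlein, When is a geodesic flow of Anosov type? I, \emph{J. Differential Geometry} 8 (1973), 437--463.

\bibitem[Koe84]{Koe84} J.~J. Koenderink, What does the occluding contour tell us about solid shape?, \emph{Perception} 13 (1984), 321--330.

\bibitem[Kou16a]{Kou16a} M.~Kourganoff, Anosov geodesic flows, billiards and linkages, \emph{Comm. Math. Phys.} 344 (2016), 831--856.

\bibitem[Kou16b]{Kou16b} M.~Kourganoff, Embedded surfaces with Anosov geodesic flows, approximating spherical billiards, arXiv:1612.05430.

\bibitem[Kou18]{Kou18} M.~Kourganoff, Uniform hyperbolicity in nonflat billiards, \emph{Discrete Contin. Dyn. Syst.} 38 (2018); arXiv:1605.00290.

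\end{thebibliography}

\end{document}
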